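\documentstyle[preprint,prl,aps]{revtex}
\begin{document}
\draft
\title{Weak levitation of 2D delocalized states at saddle points of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The position of the quantum Hall step is found for an electron in a sign-symmetric checkerboard potential with large cells and weak disorder. The potential need not be smooth on the scale of the magnetic length. It is proved, to all orders in Landau level mixing, that the step occurs where one saddle point transmits half of the current. The shift of this energy is expressed through two zero modes of the projected potential. For the abrupt saddle $W\sin2\varphi$ the lowest delocalized state rises by $\kappa W^2/\hbar\omega_c$, with $0.090<\kappa<0.098$. This is a $1/B$ law, in place of the $1/B^3$ law for smooth potentials. The sign is not universal: a saddle with a strong core pushes the state down.
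\end{abstract}
\narrowtext

Each Landau level (LL) of a disordered two-dimensional system is believed to contain one delocalized energy, at which the Hall conductance changes by one quantum \cite{hal82}. Khmelnitskii and Laughlin argued that these energies float up as the magnetic field $B$ decreases \cite{khm84}. If the potentials $V$ and $-V$ are equally probable, the onset of this motion, called weak levitation, can only come from LL mixing.

The first microscopic mechanism was proposed by Shahbazyan and Raikh \cite{sha95}. They attached closed equipotentials of a neighboring LL to the nodes of the Chalker-Coddington network \cite{cha88} and estimated an upward shift independent of the LL number $n$. Related mechanisms were studied in \cite{kag95}. Haldane and Yang \cite{hal97} found that the levels need not overlap: a gradient expansion gives a shift proportional to $(n+1/2)/B^3$. Fogler \cite{fog98} rederived this classically and extended it to large cyclotron orbits. These results are estimates. They identify the delocalized energy with an average of renormalized saddle-point heights, and they require a background potential that is smooth on the scale of the magnetic length $l$. For rapidly varying potentials, numerical work has reported both upward \cite{per02} and, on a lattice, downward \cite{wan13} shifts.

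Germinet, Klein, and Schenker \cite{ger07} proved that the Landau bands of a random Hamiltonian do contain delocalized energies. Their argument does not tell on which side of the band center these lie, and we know of no published proof of weak levitation for a continuum Schr\"odinger operator. There are two obstacles. The shift is smaller than the energy interval in which a saddle point is partly transparent. Moreover, for $n=0$ the mixing lowers every eigenvalue.

In the present paper we give such a proof, for a checkerboard potential with weak disorder, and we remove the assumption of smoothness. We establish three statements. Statement (A) places the Hall step at the energy of half transmission of one node. Statement (B) gives the shift of this energy for a node of any shape. Statement (C) evaluates the shift for quadrupolar saddles with an arbitrary radial profile.

We put $\hbar=\omega_c=l=1$, so that $H_0=({\bf p}-{\bf A})^2/2$ with ${\bf A}=(-y,x)/2$. Let $P$ be the projector on the $n$th LL, $Q=1-P$, and let $X,Y$ be the guiding-center coordinates. The states $|m\rangle$, $m=0,1,\dots$, of this level have angular momentum $m-n$. We denote by $C$ the counterclockwise rotation through $\pi/2$, with its phase chosen so that $C|m\rangle=(-i)^m|m\rangle$. A {\em node} is a bounded real potential $v$ such that
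\begin{equation}\label{node}
v(-y,x)=-v(x,y),\qquad v=g(x)g(y)\ \ \mbox{outside some disc}.
\end{equation}
Here $g$ is smooth, odd, nondecreasing, and equal to 1 for large positive argument. Nothing more is assumed inside the disc. The nodes are assembled into a checkerboard, $H_L=H_0+V_L$, where
\begin{equation}\label{lattice}
V_L(x,y)=(-1)^{j+k}\,W\,v(x-jL,\,y-kL)\quad\mbox{for}\quad |x-jL|,\,|y-kL|\le L/2 .
\end{equation}
The plaquettes are flat hills ($V_L=W$) and valleys ($V_L=-W$) separated by straight links. A translation by $L$ reverses the sign of $V_L$. We assume $0<W(1+\sup|v|)<1$ and write
\begin{equation}
E=n+1/2+W\epsilon,\qquad |\epsilon|<1 .
\end{equation}
These energies lie in a gap both on the hills and in the valleys.

The size of a function at a point will mean its $L^2$ norm in the surrounding unit square. An operator is called {\em short-ranged} if its matrix elements between unit squares decay exponentially with distance. The resolvents used below are short-ranged in their gaps, by the Combes-Thomas estimate \cite{com73}.

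Consider first a single node, $H=H_0+Wv$. Eliminating the other levels, we find that $(H-E)\Psi=0$ is equivalent to $h\psi=0$, where $\psi=P\Psi$ and
\begin{equation}\label{h}
h=P(v-\epsilon)P-W\,PvQ\,[Q(H-E)Q]^{-1}QvP .
\end{equation}
The inverse exists because $W|v-\epsilon|<1$. The operator $h$ is self-adjoint, short-ranged, and analytic in $\epsilon$ and $W$, including $W=0$.

For an infinite link, $v=g(y)$, it reduces to a function $F(Y)$, analytic in a strip and tending to $\pm1-\epsilon$ as $Y\to\pm\infty$. The energy of a link state is strictly increasing in $Y$, its derivative being the expectation value of $Wg'$. Hence $F$ has one real zero, which is simple, and the link has exactly one bounded solution $\Phi$. This mode travels in the $-x$ direction. Its wave number $q(E)$, measured along the motion, increases with $E$. Number the arms of the node counterclockwise from the positive $x$ axis, and put $\Phi_1=\Phi$, $\Phi_2=C^{-1}\Phi$, $\Phi_3=C^2\Phi_1$, $\Phi_4=C^2\Phi_2$. Arms 1 and 3 are incoming, and arms 2 and 4 are outgoing.

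The scattering matrix is constructed by the usual method of exponential weights \cite{loc85}. Suppose that $h\psi$ decays exponentially and that $\psi$ grows at most at a sufficiently small exponential rate. Since $h$ is invertible in the quadrants, $\psi$ decays exponentially outside cones around the arms. Cut $\psi$ off smoothly to one such cone, Fourier transform along the arm, divide by $F$, and move the contour across the zero of $F$. This gives
\begin{equation}\label{asym}
\psi=Z_j\Phi_j+\mbox{an exponentially decaying term}
\end{equation}
in the $j$th cone. If $h\psi=0$, then $(\psi,[h,\chi]\psi)=0$ for a cutoff $\chi$ to a large disc, which yields $|Z_1|^2+|Z_3|^2=|Z_2|^2+|Z_4|^2$. A nonzero solution with all $Z_j=0$ is called a {\em trapped state}.

Now extend $h$ by unity to the range of $Q$. Let $w$ be smooth, homogeneous of degree one for $r>1$, and equal to $-|x|$ in the cones of arms 1, 3 and to $|y|$ in those of arms 2, 4. Take a small $\mu>0$. Far from the origin, $e^{-\mu w}he^{\mu w}$ reduces to $F$ with its argument moved off the real axis along the arms, and to a small perturbation of the constant-potential operator between them. All these operators are invertible. Patching their inverses with an angular partition of unity gives an inverse up to a compact error, so $e^{-\mu w}he^{\mu w}$ is Fredholm. Its kernel consists of solutions with $Z_1=Z_3=0$, and its cokernel of solutions with $Z_2=Z_4=0$. By current conservation, both consist of trapped states.

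In the absence of trapped states the operator is therefore invertible, and it stays so for nearby $\epsilon$ and $W$. There is then a unique bounded solution for any given $Z_1,Z_3$, analytic in the parameters. Since $h$ commutes with $C^2$, we choose the even and odd solutions $\psi_\pm$, with $Z_1=1$, $Z_3=\pm1$, and $Z_2=\pm Z_4=e^{i\delta_\pm}$. The amplitudes for following the boundary of a hill ($1\to2$) and of a valley ($1\to4$), and the transmission, are
\begin{equation}\label{T}
t_{h,v}=\frac{e^{i\delta_+}\pm e^{i\delta_-}}{2},\qquad
T=|t_h|^2=\cos^2\frac{\Delta}{2},\qquad \Delta=\delta_+-\delta_- .
\end{equation}

Below we demonstrate that $T$ alone fixes the Hall conductance $\sigma_{xy}$, measured in units of $e^2/2\pi\hbar$.

{\em (A) Let $I_0$ be a closed interval of energies with $|\epsilon|<1$, on which the node has no trapped states and $T\ne1/2$. There is $\lambda>0$ such that, for all large $L$, every subinterval of $I_0$ of length $1/(\lambda L)$ contains a spectral gap of $H_L$ of width $\lambda/L$. In this gap $\sigma_{xy}=n$ if $T<1/2$, and $\sigma_{xy}=n+1$ if $T>1/2$. The gaps survive, with the same $\sigma_{xy}$, any added potential bounded by $\lambda/4L$.}

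The gaps of the clean network model are known \cite{ho96}. Potter, Chalker, and Gurarie \cite{pot20} showed within that model that the Chern number belongs to the miniband in which $T$ crosses $1/2$. Our task is to derive this for the Schr\"odinger operator with all LLs retained.

Let $T<1/2$ on $I_0$, and write $|t_h|=\sin\theta$ with $\theta\le\theta_0<\pi/4$. Consider the network with the node amplitudes (\ref{T}) and with the phases that the modes acquire along the links of (\ref{lattice}). Its equation is $UZ=Z$, where
\begin{equation}
U=U_v\cos\theta+U_h\sin\theta .
\end{equation}
The unitary operators $U_v$ and $U_h$ move the amplitudes by one step around the valleys and the hills, respectively. Unitarity of $U$ makes $U_v^\dagger U_h$ anti-Hermitian, so $\|U-U_v\|=2\sin(\theta/2)$. All valleys are related by magnetic translations. Therefore $U_v^4=e^{i\Theta}$, with
\begin{equation}
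\Theta(E)=4Lq(E)+4\arg t_v(E)+\Theta_L ,
\end{equation}
where $\Theta_L$ does not depend on $E$. For large $L$, $d\Theta/dE$ lies between two positive multiples of $L$. Hence, for a suitable $\lambda$, every interval of length $1/(\lambda L)$ contains an open interval $I$ of length $\lambda/L$ on which $\Theta$ differs from $\pi$ (mod $2\pi$) by less than $(\pi-4\theta_0)/2$. On $I$ the spectrum of $U_v$ is farther from 1 than $2\sin(\theta_0/2)$, by a fixed margin. Thus $U-1$ has a short-ranged inverse, and the network has no nonzero bounded solution. Note that {\em the phases around the hills have not entered this estimate}.

Suppose that $H_L$ nevertheless has spectrum in $I$ for a sequence $L\to\infty$. Energies with a polynomially bounded solution $\Psi$ are dense in the spectrum \cite{sim82}, so we can choose one in $I$. Let ${\bf r}_0$ be the point where the size of $e^{-r/L^2}\Psi$ is largest, and normalize $\Psi$ to size 1 there. Its size elsewhere is at most $e^{|{\bf r}-{\bf r}_0|/L^2}$, a bound that tends to 1 over any fixed number of plaquettes.

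Define the amplitude on each link as the matrix element of the current between $\Psi$ and the exact link mode of $H$, taken across a section of width $L/2$ and divided by the current of the mode. Both functions solve the same equation there. The amplitude is therefore independent of the section, apart from an exponentially small leak through the sides.

Now center the lattice at the node nearest to ${\bf r}_0$. Pass to a subsequence along which $E$, the link phases, and the amplitudes converge, and along which $\Psi$, magnetically translated, converges locally around each node and around ${\bf r}_0$. This is possible by elliptic regularity. At each node the limit is a bounded solution of the single-node problem, so its amplitudes obey (\ref{T}). The limiting amplitudes thus form a bounded solution of the network, and they must vanish. Around ${\bf r}_0$ the limit is a nonzero bounded solution for a node, for an infinite link, or for a constant potential. In the first case it would be a trapped state. In the second it would be a link mode of zero amplitude. In the third its energy would lie in a gap. All three are impossible, so $I$ is a gap of $H_L$.

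To find $\sigma_{xy}$ in this gap we use the results of Avron, Seiler, and Simon \cite{avr94}. For two projectors with compact difference, ${\rm Ind}(\Pi,\Pi')$ is the number of eigenvalues of $\Pi-\Pi'$ above $t$ minus the number below $-t$, for any $0<t<1$. This index is additive and is constant under continuous deformations. If $\Pi$ is the Fermi projector in a gap, then $\sigma_{xy}={\rm Ind}(u\Pi u^\dagger,\Pi)$, where $u=e^{i\varphi}$ and $\varphi$ is the polar angle about any point. The overall sign is fixed so that each filled LL contributes 1.

Measure $\varphi$ from the center of a hill, and add to ${\bf A}$ the term $\alpha{\bf A}'$, $0\le\alpha\le1$. Here ${\bf A}'$ is smooth and equals $\nabla\varphi$ outside a disc. The radius of the disc is independent of $L$, and so large that ${\bf A}'$ can be taken too small to bring any spectrum into $I_0$ when the potential is the constant $W$. In the network, the added flux changes only the phase around this one hill. The preceding argument therefore shows that $I$ remains a gap for all $\alpha$. The projectors $\Pi_\alpha$ are continuous in $\alpha$, and their differences are compact because ${\bf A}'\to0$ at infinity. Consequently,
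\begin{equation}\label{ind}
\sigma_{xy}={\rm Ind}(u\Pi_0u^\dagger,\Pi_1).
\end{equation}

The right-hand side is determined near the center of the hill. Indeed, let $\eta$ be a smooth function that vanishes on the disc and equals 1 outside a disc twice as large. The resolvents ${\cal G}_\alpha$ satisfy
\begin{equation}
\eta u\,{\cal G}_0-{\cal G}_1\,\eta u={\cal G}_1\,u[H_0,\eta]\,{\cal G}_0 .
\end{equation}
Integrate this over a contour through the middle of $I$, on which $\|{\cal G}_\alpha\|=O(L)$. The result expresses $u\Pi_0-\Pi_1u$ through resolvents, each standing next to $1-\eta$ or to $[H_0,\eta]$. Both factors are supported near the center. By the resolvent identity, replacing $V_L$ by the constant $W$ in these terms causes an error $O(L^2e^{-{\rm const}\,L})$. Hence $u\Pi_0u^\dagger-\Pi_1$ converges in norm to its counterpart for the constant potential, and the two indices coincide for large $L$. The operator $H_0+W$ has $n$ levels below $E$, so $\sigma_{xy}=n$.

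For $T>1/2$ we interchange hills and valleys. The operator $H_0-W$ has $n+1$ levels below $E$, so $\sigma_{xy}=n+1$. An added potential bounded by $\lambda/4L$ cannot close the gap and so cannot change the index. This proves (A).

The Hall conductance of an ergodic Landau Hamiltonian is constant on any interval where the localization length, defined through the decay of the Fermi projector, stays bounded \cite{bel94,ger07}. Suppose that $T$ crosses $1/2$ at an energy $E_c$ with no trapped state. Then (A) provides gaps with different $\sigma_{xy}$ on the two sides of $E_c$. For large $L$ and any sufficiently weak ergodic disorder, there is thus a delocalized state arbitrarily close to $E_c$.

Let us now calculate $E_c$. Take $\psi_\pm$ at $\epsilon=W=0$, where they are the zero modes of $PvP$. For a short-ranged operator $O$ define
\begin{equation}\label{bracket}
\langle O\rangle=\int d^2r\,\bigl(\psi_+^*\,O\psi_+-\psi_-^*\,O\psi_-\bigr).
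\end{equation}
Far out on each arm, $\psi_+$ and $\psi_-$ differ only by a phase. The integral therefore converges, and short-ranged factors of $O$ may be moved from one function to the other, since the boundary terms cancel. The mixing enters through the operator
\begin{equation}
K=PvQ\,(H_0-n-1/2)^{-1}QvP .
\end{equation}

{\em (B) Suppose that there is no trapped state at $\epsilon=W=0$ and that $\langle1\rangle\ne0$. Then in a neighborhood of this point there are no trapped states, $T$ is strictly monotonic in $\epsilon$, and $T=1/2$ at}
\begin{equation}\label{shift}
E_c=n+\frac12+\kappa W^2+O(W^4),\qquad \kappa=-\frac{\langle K\rangle}{\langle1\rangle}.
\end{equation}

To see this, note that (\ref{node}) implies $Ch(\epsilon,W)C^{-1}=-h(-\epsilon,-W)$. The rotation exchanges incoming and outgoing arms. It carries $e^{i\delta_\pm}$ into $\pm e^{-i\delta_\pm}$ times a common factor, so that
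\begin{equation}\label{dual}
T(-\epsilon,-W)=1-T(\epsilon,W).
\end{equation}
In particular, $T(0,0)=1/2$.

Next we differentiate $h\psi=0$ with respect to either parameter, as in the theory of time delay \cite{smi60}. With a cutoff $\chi$ to a large disc,
\begin{equation}
(\chi\psi,\partial h\,\psi)=(\psi,[h,\chi]\,\partial\psi).
\end{equation}
The right-hand side is evaluated with (\ref{asym}). The terms containing $\partial\Phi_j$ are the same for $\psi_+$ and $\psi_-$. The terms containing $\partial Z_j$ give $-J\,\partial\delta_\pm$ on each outgoing arm, where $J>0$ is the current of $\Phi$ for the operator $h$. At the origin $\partial_\epsilon h=-1$ and $\partial_Wh=-K$. Subtracting the odd relation from the even one, we obtain
\begin{equation}\label{dDelta}
2J\,d\Delta=\langle1\rangle\,d\epsilon+\langle K\rangle\,dW .
\end{equation}
By the implicit function theorem, the equation $T=1/2$ has a unique analytic root $\epsilon_c(W)$ near zero, with slope $\kappa$. By (\ref{dual}) this root is odd in $W$, which gives (\ref{shift}).

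The zero modes can be found explicitly for a quadrupolar saddle. Let $\varphi$ now be the polar angle about the node, let $\rho=r^2/2$, and put
\begin{equation}\label{vR}
v=\chi(r/R)\,v_0+[1-\chi(r/R)]\,g_0(x/R)\,g_0(y/R),\qquad v_0=f(\rho)\sin2\varphi .
\end{equation}
Here $\chi$ decreases smoothly from 1 on $[0,1]$ to 0 beyond 2. The function $g_0$ has the properties of $g$, with $g_0'(0)>0$ and $g_0=1$ beyond 1. We take $n=0$ and any bounded positive profile $f$ that equals 1 for large $\rho$. We also carry along the parabolic saddle $v_0=2xy/R^2$, for which $n$ is arbitrary.

In the basis $|m\rangle$ the operator $Pv_0P$ is a pair of chains, as in the treatment of magnetic breakdown in \cite{zak23}:
\begin{equation}
\langle m+2|v_0|m\rangle=\frac{\beta_m}{2i},\qquad
\beta_m=\frac{\int_0^\infty f\rho^{m+1}e^{-\rho}d\rho}{\sqrt{m!\,(m+2)!}} .
\end{equation}
For the parabolic saddle, $\beta_m=2R^{-2}\sqrt{(m+1)(m+2)}$ in every LL. A zero mode $\sum c_m|m\rangle$ must obey
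\begin{equation}\label{rec}
c_2=c_3=0,\qquad c_{m+4}=c_m\beta_m/\beta_{m+2}.
\end{equation}
There are two such modes: $\psi^0_+$, with $m=0,4,8,\dots$, and $\psi^0_-$, with $m=1,5,9,\dots$. We normalize them so that both sample the same smooth function $c(m)$ at large $m$. For $f=1$ and for the parabolic saddle, respectively,
\begin{equation}\label{c}
c(m)^2=\frac{\Gamma(\frac{m+1}{4})\Gamma(\frac{m+4}{4})}{\Gamma(\frac{m+2}{4})\Gamma(\frac{m+3}{4})},
\qquad
c(m)^2=\frac{\Gamma(\frac{m+1}{4})\Gamma(\frac{m+2}{4})}{\Gamma(\frac{m+3}{4})\Gamma(\frac{m+4}{4})}.
\end{equation}
For a general $f$, the coefficients $c_m$ approach the first expression faster than exponentially. Put $\Xi=\sum_m c(m)|m\rangle$. Up to rapidly decaying terms,
\begin{equation}\label{Xi}
\psi^0_+=\frac14\sum_{k=0}^3C^k\Xi,\qquad \psi^0_-=\frac14\sum_{k=0}^3i^kC^k\Xi .
\end{equation}
Summation by parts shows that $\Xi$ decays faster than any power outside any cone around arm 1. On that arm it has power-law size. Thus $\psi^0_+$ and $\psi^0_-$ differ asymptotically by a phase on each arm, and the integrals (\ref{bracket}) converge for them too.

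We must check that the region $r>R$ does not affect the answer. Call a quantity {\em negligible} if it decreases faster than any power of $R$. Let $\psi$ be a bounded zero mode of $PvP$ whose size is at most a power of $R$. It has three properties.

(i) For $m<R^2/4$, the matrix elements of $v-v_0$ with $|m\rangle$ are exponentially small, and the recursion (\ref{rec}) amplifies errors by at most a power of $R$. So for $r<0.6R$, $\psi$ is a combination of $\psi^0_\pm$ up to a negligible error.

(ii) For $r>R/10$, $PvP$ is a semiclassical operator in the variables $X/R,Y/R$, with Planck constant $R^{-2}$ and real principal symbol $v$. This symbol vanishes only on the axes, where its gradient is nonzero. By the elliptic estimate and the propagation of singularities \cite{dya19}, $\psi$ is negligible away from the axes. If it is negligible at one point of the segment $R/5<r<4R$ of an arm, it is negligible on the whole segment.

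(iii) For $X>2R$ the operator is $F(Y)$, up to errors that are negligible and decay rapidly away from $X=2R$. The function $Y/F(Y)$ is smooth on the scale $R$. Multiply the equation by it, after cutting $\psi$ off smoothly to $X>2.2R$ and inserting a decaying power of $Y/R$ to control the vertical arms. Since $Y$ is the derivative with respect to $X$, up to a factor $\pm i$, we find that $\psi-Z_1\Phi_1$ is negligible and rapidly decaying for $X>3R$ in the cone of arm 1. The same holds on the other arms.

Since $C$ anticommutes with $PvP$, we may take $\psi$ to be an eigenvector of $C$, with maximal size 1. Suppose that either $Z_1$ or the coefficients in (i) were negligible along some sequence of $R$. Then (i)--(iii) would make $\psi$ negligible everywhere, which is absurd. Hence, for large $R$, there are no trapped states, and the amplitudes and the coefficients are comparable up to a power of $R$. Also, only the eigenvalues of $C$ carried by $\psi^0_\pm$ can occur: $C\psi_+=\psi_+$ and $C\psi_-=-i\psi_-$. At $\epsilon=W=0$ we have $\Phi_2=C\Phi_1$, so $\delta_+=0$ and $\delta_-=\pi/2$. By (\ref{T}) and (\ref{dDelta}), $T$ increases with energy when $\langle1\rangle>0$.

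The difference $\psi_+-\psi_-$ has $Z_1=0$. By (iii) and (ii) it is negligible on arm 1 for $r>R/5$. Comparison with (\ref{Xi}) shows that in the core $\psi_\pm$ are multiples of $\psi^0_\pm$ with the {\em same} coefficient, up to a negligible error. By rotation, $\psi_+$ and $\psi_-$ agree up to a phase on the other arms as well, so the region $r>R/2$ contributes negligibly to (\ref{bracket}). Up to a common positive factor and negligible errors, we may therefore compute $\langle1\rangle$ and $\langle K\rangle$ with $v_0$ and $\psi^0_\pm$.

For $n=0$ this computation is elementary. Write $H_0-1/2=a^\dagger a$. Since $Pv_0\psi^0_\pm=0$, we can solve $a^\dagger\zeta_\pm=v_0\psi^0_\pm$, and then $\langle K\rangle=\int(|\zeta_+|^2-|\zeta_-|^2)\,d^2r$. In the sector where $v_0\psi^0_\pm$ has angular momentum $M=m-2$, the operator $a^\dagger$ acts on the radial function as $-\rho^{-M/2}e^{\rho/2}\partial_\rho\,\rho^{(M+1)/2}e^{-\rho/2}$, up to a phase. The squared norm of the corresponding component of $\zeta_\pm$ is thus $d_m/4$, where
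\begin{equation}\label{d}
d_m=\int_0^\infty d\rho\,\rho^{1-m}e^{\rho}
\left[\int_\rho^\infty f(s)\bigl(\gamma_ms^{m-1}-\gamma_{m-4}s^{m-3}\bigr)e^{-s}ds\right]^2 .
\end{equation}
Here $\gamma_m=c_m/\sqrt{m!}$, and $\gamma_m=0$ for $m<0$.

For $f=1$ and $m\ge4$, the bracket in (\ref{d}) equals $\gamma_m\rho^{m-2}(m-1+\rho)e^{-\rho}$. For $m=0$ the integral equals $c_0^2\sum_{k\ge2}1/[k^2(k-1)]$. Therefore
\begin{equation}\label{dm}
d_0=\Bigl(2-\frac{\pi^2}{6}\Bigr)c_0^2,\qquad d_1=c_1^2,\qquad
d_m=\frac{4m-7}{m(m-2)}\,c_m^2\quad(m\ge4).
\end{equation}

To sum over the sectors, insert the factor $e^{-\tau\rho}$ into the convergent integrals for $\langle1\rangle$ and $\langle K\rangle$, and let $\tau\to0$. This multiplies $c_m^2$ by $(1+\tau)^{-m-1}$. For $f=1$, each of the three Gamma integrals making up $d_m$ is likewise multiplied by $(1+\tau)^{-m}$ times a fixed power of $1+\tau$. For a general $f$ the corrections are absolutely summable. In the limit we obtain the Abel sums $\langle1\rangle={\cal S}[c^2]$ and $\langle K\rangle={\cal S}[d]/4$, where
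\begin{equation}\label{S}
{\cal S}[p]=\sum_{j=0}^\infty(p_{4j}-p_{4j+1})+\frac{p_\infty}{4}.
\end{equation}
We have arrived at the following result.

{\em (C) Let $n=0$ and ${\cal S}[c^2]>0$. For large $R$ the node (\ref{vR}) satisfies the hypotheses of (B), its transmission increases through $1/2$, and}
\begin{equation}\label{kappa}
\lim_{R\to\infty}\kappa=-\frac{{\cal S}[d]}{4\,{\cal S}[c^2]} .
\end{equation}

Consider the abrupt saddle, $f=1$. Equations (\ref{c}) and (\ref{dm}) give $c_0^2=\Gamma(1/4)/[\sqrt\pi\,\Gamma(3/4)]$, $c_1^2=\pi c_0^2/4$, and the following values:
\begin{center}
\begin{tabular}{c|ccccccccc}
$m$&0&1&4&5&8&9&12&13&16\\ \hline
$c_m^2$&1.6693&1.3110&1.1128&1.0925&1.0598&1.0535&1.0406&1.0375&1.0307\\
$d_m$&0.5927&1.3110&1.2519&0.9469&0.5520&0.4849&0.3555&0.3265&0.2623
\end{tabular}
\end{center}
The remainders are easily bounded. The function $c(m)^2$ is the product over $j\ge0$ of the factors $1+2/[(m+4j+1)(m+4j+4)]$, and $d_m/c_m^2=7/(2m)+1/[2(m-2)]$. All these factors are positive, decreasing, and convex for $m\ge4$, and so are their products. For such a function $p$, the terms of (\ref{S}) with $j\ge4$, together with $p_\infty/4$, add up to a number between $p_{16}/4$ and $p_{13}/4$. Hence
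\begin{equation}
0.645<{\cal S}[c^2]<0.648,\qquad -0.252<{\cal S}[d]<-0.235 .
\end{equation}
Restoring the units, we obtain, for large fixed $R$,
\begin{equation}\label{main}
E_c-\frac{\hbar\omega_c}{2}=\kappa\,\frac{W^2}{\hbar\omega_c}+O\Bigl(\frac{W^4}{(\hbar\omega_c)^3}\Bigr),
\qquad 0.090<\kappa<0.098 .
\end{equation}
Together with (A), this proves levitation. For small $W$ and large $L$, the Hall conductance is still zero in gaps lying above the center of the lowest LL. It becomes one in gaps just above $E_c$, and a delocalized state lies in between.

The physical meaning of (\ref{shift}) is as follows. For $n=0$ the operator $K$ is positive, so the mixing acts as an attraction on both partial waves and advances both phases $\delta_\pm$. This is the downward repulsion of the energy levels. The transmission, however, depends only on the difference of the phases. In the abrupt saddle the odd wave is affected more strongly, and the energy must be raised to restore $\Delta=-\pi/2$. Thus the levels move down while the Chern number passes to higher minibands.

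This picture suggests that a core felt only by the even wave should reverse the effect. Indeed, take $f=1+3/\rho_0$ for $\rho<\rho_0$ and $f=1$ otherwise, and let $\rho_0\to0$. The $\beta_m$ and $c_m$ tend to their values for $f=1$, with summable corrections. The added term of $f$, acting on $|m\rangle$, tends to zero in norm for $m\ge4$. Acting on $|1\rangle$, it stays bounded and tends to zero weakly, which is enough because $a(a^\dagger a)^{-1}Q$ is compact in each angular momentum sector. So all $d_m$ except $d_0$ and $d_4$ tend to their former values, again summably. Now $d_4\ge0$, while (\ref{d}) gives
\begin{equation}
d_0\ge9c_0^2e^{-2\rho_0}\int_0^1s\ln^2s\,ds\to\frac94c_0^2>3.75 .
\end{equation}
In the limit, ${\cal S}[d]>3.75-0.252-0.593-1.252>0$. For small $\rho_0$ we therefore have $\kappa<0$, and the delocalized state {\em sinks}, although the potential has the same symmetry and the same sign at every point as before.

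Let us turn to the dependence on the LL number, using the parabolic saddle. With the guiding-center operator $b$, we have $x+iy=\sqrt2\,(b^\dagger+a)$ and
\begin{equation}
R^2v_0=-i(b^{\dagger2}-b^2)-2i(b^\dagger a-ba^\dagger)-i(a^2-a^{\dagger2}).
\end{equation}
The last two terms give $R^4K=4(b^\dagger b+1/2)-(2n+1)$. The operator $b^\dagger b+1/2$ is proportional to the commutator of $Pv_0P$ with $b^{\dagger2}+b^2$, so its bracket (\ref{bracket}) vanishes on the zero modes. The density in the $n$th LL is obtained from that in the lowest one by applying the Laguerre polynomial $L_n(-\nabla^2/2)$. Hence $\langle1\rangle={\cal S}[c^2]$ for all $n$, and this is positive because $c(m)$ decreases. We conclude that $\kappa=(2n+1)/R^4$, up to a negligible error. For a saddle $m_e\Omega^2xy$, where $m_e$ is the electron mass, the leading shift is
\begin{equation}
\delta E_n=\Bigl(n+\frac12\Bigr)\frac{\hbar\Omega^4}{2\omega_c^3}.
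\end{equation}
This agrees with the exact solution for an unbounded parabolic saddle \cite{fer87}, which checks (\ref{shift}). It also confirms the $(n+1/2)/B^3$ scaling of \cite{hal97,fog98}, so the shift does depend on $n$ when the levels are separated. The effective potential of \cite{hal97}, evaluated at the saddle point, is three times larger. The difference comes from their term $-l^2|\nabla V|^2/2\hbar\omega_c$, which vanishes at the saddle point but not after averaging over the cyclotron orbit.

In conclusion, we have proved that LL mixing displaces the delocalized state of a Schr\"odinger operator with a sign-symmetric potential, and we have found the displacement without a gradient expansion. Equation (\ref{kappa}) covers any ratio of the size of the saddle to the magnetic length. For an abrupt saddle the leading term is positive and proportional to $1/B$. Its sign in general depends on the structure of the saddle at the scale $l$.

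The limits of these results should be stated. We fix $R$ first, then take $W$ small, and then $L$ large, and we do not claim uniformity in these parameters. The disorder allowed in (A) is weak, of order $1/L$. We show that the minibands away from $E_c$ carry no net Hall conductance between successive gaps, but not that their states are localized. With completely random link phases, as in \cite{sha95,cha88}, the network of identical nodes is self-dual exactly at $T=1/2$. Equations (\ref{shift}) and (\ref{main}) then give its delocalized energy as well, but only on the usual assumption that it has a single critical point, which we have not proved. Overlapping levels, for which the resonant mechanism of \cite{sha95} operates, are not treated.

\begin{references}
\bibitem{hal82} B. I. Halperin, Phys. Rev. B {\bf 25}, 2185 (1982).
\bibitem{khm84} D. E. Khmelnitskii, Phys. Lett. A {\bf 106}, 182 (1984); R. B. Laughlin, Phys. Rev. Lett. {\bf 52}, 2304 (1984).
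\bibitem{sha95} T. V. Shahbazyan and M. E. Raikh, Phys. Rev. Lett. {\bf 75}, 304 (1995).
\bibitem{cha88} J. T. Chalker and P. D. Coddington, J. Phys. C {\bf 21}, 2665 (1988).
\bibitem{kag95} V. Kagalovsky, B. Horovitz, and Y. Avishai, Phys. Rev. B {\bf 52}, R17044 (1995); A. Gramada and M. E. Raikh, Phys. Rev. B {\bf 54}, 1928 (1996).
\bibitem{hal97} F. D. M. Haldane and K. Yang, Phys. Rev. Lett. {\bf 78}, 298 (1997).
\bibitem{fog98} M. M. Fogler, Phys. Rev. B {\bf 57}, 11947 (1998).
\bibitem{per02} A. L. C. Pereira and P. A. Schulz, cond-mat/0207618; Th. Koschny and L. Schweitzer, cond-mat/0407584.
\bibitem{wan13} C. Wang, Y. Avishai, Y. Meir, and X. R. Wang, arXiv:1307.7532.
\bibitem{ger07} F. Germinet, A. Klein, and J. H. Schenker, Ann. Math. {\bf 166}, 215 (2007); Rev. Math. Phys. {\bf 21}, 1045 (2009).
\bibitem{com73} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
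\bibitem{loc85} R. B. Lockhart and R. C. McOwen, Ann. Scuola Norm. Sup. Pisa {\bf 12}, 409 (1985).
\bibitem{ho96} C.-M. Ho and J. T. Chalker, Phys. Rev. B {\bf 54}, 8708 (1996); J. Asch, O. Bourget, and A. Joye, arXiv:1502.02301.
\bibitem{pot20} A. C. Potter, J. T. Chalker, and V. Gurarie, Phys. Rev. Lett. {\bf 125}, 086601 (2020).
\bibitem{sim82} B. Simon, Bull. Am. Math. Soc. {\bf 7}, 447 (1982).
\bibitem{avr94} J. E. Avron, R. Seiler, and B. Simon, Commun. Math. Phys. {\bf 159}, 399 (1994); J. Funct. Anal. {\bf 120}, 220 (1994).
\bibitem{bel94} J. Bellissard, A. van Elst, and H. Schulz-Baldes, J. Math. Phys. {\bf 35}, 5373 (1994).
\bibitem{smi60} F. T. Smith, Phys. Rev. {\bf 118}, 349 (1960).
\bibitem{zak23} V. A. Zakharov, A. M. Bozkurt, A. R. Akhmerov, and D. O. Oriekhov, arXiv:2303.07447.
\bibitem{dya19} S. Dyatlov and M. Zworski, {\em Mathematical Theory of Scattering Resonances} (AMS, Providence, 2019), Appendix E.
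\bibitem{fer87} H. A. Fertig and B. I. Halperin, Phys. Rev. B {\bf 36}, 7969 (1987).
\end{references}
\end{document}
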